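# Time delay and a resonance pole from the Υ(10580) line shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Υ(10580) has been described both as a resonance and as a non-resonant threshold enhancement, in each case with an assumed form of the amplitude. We show how to test the two options without one. For any multichannel interaction of range $a$ and any production mechanism within that range, a sharp inequality bounds the time delay of the produced mesons by the inclusive line shape and the leptonic widths. A second inequality turns a large time delay into a second-sheet pole inside an explicit oval. With a conservative envelope of the measured peak, the $B\bar B$ time delay must be positive unless $a>1.7$ fm. For $a\le1$ fm, a pole must lie between 10566 and 10695 MeV, unless $B\bar B$ scattering is almost totally absorptive somewhere between the $B\bar B^*$ threshold and 10695 MeV. A subthreshold Υ(2D) cannot replace this pole unless its leptonic width is far larger than expected.

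## 1. Introduction: resonances versus threshold enhancements

Level spacings in bottomonium can only be interpreted once one knows which peaks correspond to states. The Υ(10580) is the critical case. It lies about 20 MeV above the $B\bar B$ threshold and 25 MeV below the $B\bar B^*$ threshold, and both distances are comparable to its width. A rising P-wave phase space multiplied by a falling form factor can produce a similar bump.

Van Beveren and Rupp [1, 2] took up this possibility. They fitted the BaBar scan [3] with a non-resonant lead term, motivated by their Resonance-Spectrum-Expansion (RSE) production formalism [4], and used no resonance parameters for the Υ(10580). In their picture the peak is reinforced by a subthreshold Υ(2D) at 10495 MeV, and the next state comes only at 10735 MeV. Other fits do contain a pole near the peak (see Sec. 5). Neither kind of fit shows what every unitary amplitude that describes the data must contain.

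The present note addresses that question for interactions of finite range. Section 2 derives a lower bound on the time delay in terms of the line shape. Section 3 shows when such a delay forces a pole. Section 4 applies both results to published Υ(10580) parameters, without any new fit.

## 2. Time delay from a production line shape

Consider a nonrelativistic, time-reversal-invariant Hamiltonian $H$ that is bounded below. Let the photon create the real state $\phi$, and define

$$\Pi(E)=\langle\phi|(H-E-i0)^{-1}|\phi\rangle ,\qquad R(E)=\operatorname{Im}\Pi(E).$$

We normalise $R$ to the ratio $R_b$. At the energy considered, we assume that the open channels $c$ are two-meson P waves, with momenta $k_c$ and relative velocities $v_c=dE/dk_c$. Beyond a separation $a$, the mesons in these channels move freely and $\phi$ has no component.

The bare $b\bar b$ spectrum, the closed channels, the forces inside $a$ and the form of $\phi$ are all arbitrary. The RSE with transition radius $r_0\le a$ is a special case. So is its production amplitude [4], which corresponds to a delta-shell source at $r_0$.

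**R-matrix form.** Let $u_c(r)$ be the radial functions divided by $\sqrt{2\mu_c}$, with $\mu_c$ the reduced masses, and put $j_c=(du_c/dr+u_c/r)_{r=a}$. Cut off the open channels at $r=a$ with the boundary condition $j=0$. The resolvent of the remaining Hamiltonian, taken between $\phi$ and the channel surfaces, is the R matrix [5]

$$\mathbf M(E)=\begin{pmatrix}\Pi_0&N^T\\ N&m\end{pmatrix}=\mathbf M_0+\sum_n\frac{g_ng_n^T}{E_n-E}.\tag{1}$$

The vectors $g_n$ are real. The sum includes the continuum of the closed channels and a subtraction if needed. Hence $\mathbf M$ is real and symmetric, and $\mathbf M'$ is positive semidefinite, where a prime denotes $d/dE$. We work away from the isolated poles of $\mathbf M$; the result extends to them by continuity.

For a solution of $(H-E)\chi=\phi$, Green's formula gives

$$u(a)=N+mj,\qquad \langle\phi|\chi\rangle=\Pi_0+N^Tj .$$

The outgoing P wave $e^{ikr}(1/kr-i)$ satisfies $u(a)=-Lj$, with

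$$L=\Delta+iP,\qquad \Delta=-\frac1{ak^2},\qquad P=\frac1k ,$$

all diagonal in channel space. Put $A=m+L$, which is invertible since $P>0$, and $f=A^{-1}N$. Matching at $r=a$ yields

$$\Pi=\Pi_0-N^Tf,\qquad S=e^{-ika}Ue^{-ika},\qquad U=1-2iP^{1/2}A^{-1}P^{1/2}.\tag{2}$$

The flux-normalised production amplitudes are $b=-e^{-ika}P^{1/2}f$. The partial rates $R_c=|b_c|^2=P_c|f_c|^2$ add up to $R$.

Write $f=f_1+if_2$. The imaginary part of $Af=N$ is $(m+\Delta)f_2+Pf_1=0$, or equivalently

$$A^{-1}P\bar f=-f_2 .\tag{3}$$

With Eq. (2), this gives Watson's relation $S\bar b=b$. The Wigner–Smith time delay [6] of the collision that ends in the produced state is therefore

$$\tau=-i\,b^\dagger S'\,\bar b/R .$$

For one open channel, $\tau=2\,d\delta/dE$, with $\delta$ the phase shift.

**Result 1.** *Under the above assumptions, wherever $R>0$,*

$$\tau\ \ge\ 2\nu-\sum_c\frac{R_c}{R}\,\frac a{v_c}\left[2+\frac1{2+\sqrt{4+k_c^2a^2}}\right],\qquad \nu\equiv\frac{|\Pi'|-\operatorname{Re}\Pi'}{2\operatorname{Im}\Pi}.\tag{4}$$

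*The bracket never exceeds $9/4$. For one open channel, this implies*

$$\frac{d\delta}{dk}\ \ge\ \ell-\frac98\,a,\qquad \ell\equiv v\nu .\tag{5}$$

*Proof.* Differentiate $S$ in Eq. (2) and use Eq. (3). The two factors $e^{-ika}$ contribute $-2a\sum_cR_c/v_c$ to $R\tau$. The derivative of $U$ contributes $2(\bar f^{\,T}P'f_2+f_2^TA'f_2)$, in which the imaginary terms cancel. Thus

$$\begin{aligned}R\tau+2a\sum_c\frac{R_c}{v_c}&=2f_2^Tm'f_2+2f_2^T\Delta'f_2+2f_1^TP'f_2\\&=2f_2^Tm'f_2+\sum_c|f_c|^2\Delta_c'-\operatorname{Re}(f^TL'f).\end{aligned}\tag{6}$$

Differentiating $\Pi$ gives

$$\Pi'=Z+f^TL'f,\qquad Z=w^T\mathbf M'w,\qquad w=(1,-f)^T .$$

Write $w=p+iq$, so that $q=(0,-f_2)^T$. Because $\mathbf M'\ge0$, the Cauchy–Schwarz inequality gives $|Z|\le p^T\mathbf M'p+q^T\mathbf M'q$. Also, $\operatorname{Re}Z=p^T\mathbf M'p-q^T\mathbf M'q$. Subtracting,

$$2f_2^Tm'f_2\ \ge\ |Z|-\operatorname{Re}Z .\tag{7}$$

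Insert this in Eq. (6), and use the triangle inequality

$$|Z|\ \ge\ |\Pi'|-\sum_c|f_c|^2|L_c'| .\tag{8}$$

The right-hand side of Eq. (6) is then at least

$$|\Pi'|-\operatorname{Re}\Pi'-\sum_c|f_c|^2\left(|L_c'|-\operatorname{Re}L_c'\right).$$

Substituting $L_c'=(2-ik_ca)/(v_cak_c^3)$ and $|f_c|^2=k_cR_c$ gives Eq. (4). ∎

**Sharpness.** Take one channel, and prescribe at one energy the values $R>0$ and $\Pi'$, with $|\Pi'|\ge R|L'|/P$. Choose $f$ with $|f|^2=R/P$ and $\arg(f^2L')=\arg\Pi'$. This saturates Eq. (8).

If $f$ is not real, there are real $m$ and $N$ with $(m+L)f=N$. There is also a real vector $g_1$ with $(g_1^Tw)^2=(E_1-E)^2Z$. A single level then realises these values in Eq. (1), and it saturates Eq. (7) because $\mathbf M'$ has rank one. Real $f$ is a limiting case. So Eq. (4) cannot be improved using only these local data.

Dropping the non-negative term $\ell$ from Eq. (5) leaves a causality bound of Wigner's type [7]. For a Lorentzian line shape, $\Pi\propto(E_0-E-i\gamma)^{-1}$, one finds $\nu=\gamma/[(E-E_0)^2+\gamma^2]$. This is the full Breit–Wigner phase derivative, although no resonance has been assumed.

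## 3. From time delay to a second-sheet pole

A large delay might still come from many distant poles, or from absorption at higher energies [8]. The P-wave threshold behaviour limits both.

Let one channel be open between the thresholds $E_{\rm th}$ and $E_*$, which correspond to the momenta $0$ and $k_*$. Include all other channels in the scalar function $m$. Then $m$ is a Nevanlinna function of $k^2$, meaning that its imaginary part is non-negative in the upper half plane. It is real and meromorphic below $E_*$, with finitely many poles below $E_{\rm th}$. As usual, we take the elastic element $S$ to be continuous up to the real axis.

Fix $E_0$ between the thresholds, with momentum $k_0$. Define

$$x=\frac{E-E_{\rm th}}{E_0-E_{\rm th}}=\frac{k^2}{k_0^2},\qquad \Lambda(x)=\frac{|x|\,(|x|+1)}{|x-1|^2}.$$

For $\lambda>1$, the region $\Lambda>\lambda$ is an oval around $x=1$. Its right end is at

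$$x_+=\frac{2\lambda+1+\sqrt{8\lambda+1}}{2(\lambda-1)} .$$

Let $x_*=k_*^2/k_0^2$. Put $C_\lambda=0$ if $x_+\le x_*$, and otherwise

$$C_\lambda=\frac1{\pi k_0}\left[\frac{\sqrt x}{x-1}-\frac{\lambda}{\sqrt x}\right]_{x=x_+}^{x=x_*}.\tag{9}$$

**Result 2.** *Suppose that $|S|\ge s_0>0$ for $x_*\le x\le x_+$, and that at $E_0$*

$$\ell\ >\ \left(\lambda+\tfrac18\right)a+C_\lambda\ln(1/s_0).\tag{10}$$

*Then $S$ has a second-sheet pole in the oval $\Lambda(x)>\lambda$, whatever the number and positions of the bound states.*

*Proof.* Here $U(k)=e^{2ika}S=1-2i/[k(m+L)]$. It satisfies $U(k)U(-k)=1$ on continuation through the elastic interval. Second-sheet poles therefore correspond to zeros $z$ of $U$ with $\operatorname{Im}z>0$. These zeros are symmetric under $z\to-\bar z$.

*(i) Representation of the phase.* Let $i\kappa_b$ be the bound-state poles of $U$, and put $B=\prod_b(k-i\kappa_b)/(k+i\kappa_b)$. We first check the causality property $|BU|\le1$ for $\operatorname{Im}k>0$, which goes back to van Kampen [9].

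The function $-1/(m+L)$ is Nevanlinna in $k^2$. It is thus a rational function plus

$$(1+k^2)\int_0^\infty\frac{d\rho(t)}{(1+t)(t-k^2)},\qquad d\rho\ge0 .$$

The integral multiplied by $k$ is Nevanlinna in $k$. Such functions belong to the Smirnov class, which is closed under sums and products, so $BU$ belongs to it too. A function in that class obeys the bound of its boundary values [10], and $|U|\le1$ on the real axis.

The canonical factorisation of a bounded analytic function [10] now gives, for real $|k|<k_*$,

$$\frac{d\delta}{dk}+a=\beta+\sum_z\frac{\operatorname{Im}z}{|k-z|^2}+\frac1{2\pi}\int_{|t|\ge k_*}\frac{d\sigma(t)}{(t-k)^2}-\sum_b\frac{\kappa_b}{k^2+\kappa_b^2}.\tag{11}$$

Here $\beta\ge0$, and $\sigma$ is an even positive measure. It equals $\ln(1/|S|)\,dt$ wherever $S\ne0$.

*(ii) Threshold sum rule.* We have

$$U=\frac{1/a-k^2m+ik}{1/a-k^2m-ik}.$$

As $k\to0$, the product $k^2m$ tends to zero, or to a negative number if $m$ has a pole at threshold. Hence the left-hand side of Eq. (11) is at most $a$ at $k=0$.

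Now subtract $\lambda$ times Eq. (11) at $k=0$ from Eq. (11) at $k=k_0$. Symmetrising in $z\to-\bar z$ and $t\to-t$, and dropping $(1-\lambda)\beta\le0$, we obtain

$$\begin{aligned}\frac{d\delta}{dk}\Big|_{k_0}+a-\lambda a\ \le\ &\sum_z\frac{\operatorname{Im}z}{|z|^2}\left[\Lambda(z^2/k_0^2)-\lambda\right]+\sum_b\psi(\kappa_b)\\&+\frac1\pi\int_{k_*}^\infty\left[\Lambda(t^2/k_0^2)-\lambda\right]\frac{d\sigma(t)}{t^2},\end{aligned}\tag{12}$$

where

$$\psi(\kappa)=\frac1\kappa\left(\lambda-\frac{\kappa^2}{\kappa^2+k_0^2}\right).$$

This function is positive and decreasing. A zero at $z=i\kappa$ contributes $-\psi(\kappa)$ to the first sum.

*(iii) The bound states drop out.* On the imaginary axis, $U=1-2/(\kappa h)$, with

$$h(\kappa)=m+\frac1{a\kappa^2}+\frac1\kappa .$$

The poles of $m$ divide the positive $\kappa$ axis into intervals. On each of them $h$ is strictly decreasing, so it has at most one zero $\kappa_b$.

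At the left end of each interval, including $\kappa=0$, the difference $h-2/\kappa$ tends to $+\infty$. At $\kappa_b$ it is negative. So $U$ has a zero $i\tilde\kappa_b$ in the same interval, with $\tilde\kappa_b<\kappa_b$. Each such pair contributes $\psi(\kappa_b)-\psi(\tilde\kappa_b)<0$ to Eq. (12).

*(iv) Conclusion.* If no zero lies in the oval, all remaining terms of the first sum are non-positive. The integrand in Eq. (12) is positive only for $t<k_0\sqrt{x_+}$, where $d\sigma\le\ln(1/s_0)\,dt$. Since

$$\frac{\Lambda(t^2/k_0^2)}{t^2}=-\frac d{dt}\,\frac t{t^2-k_0^2},$$

the integral term is at most $C_\lambda\ln(1/s_0)$. By Eq. (5), the left-hand side of Eq. (12) is at least $\ell-(\lambda+\frac18)a$. This contradicts Eq. (10). ∎

**Size of the oval.** The oval is the set $(\lambda-1)|x|^2-|x|+\lambda<2\lambda\operatorname{Re}x$. Minimising the left-hand side over $|x|$ bounds $\operatorname{Re}x$ from below. The inequality $|x|\le(|x|^2+x_+^2)/(2x_+)$ encloses the oval in a disc whose right end is $x_+$. Together these give

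$$\frac12-\frac1{8\lambda(\lambda-1)}<\operatorname{Re}x<x_+,\qquad |\operatorname{Im}x|<x_+-\frac{\lambda}{\lambda-1-1/(2x_+)} .\tag{13}$$

## 4. Analysis of the Υ(10580) peak

We neglect OZI-forbidden channels, Coulomb forces and isospin breaking. The two $B\bar B$ isospin channels then decouple. By Eq. (4), at least one of them obeys Eq. (5), and Result 2 applies to that one. No assumption is needed about which quark current produces the mesons.

We take $E_{\rm th}=10559.1$ MeV, $E_*=10604.3$ MeV [11] and $E_0=10579.6$ MeV [12]. This gives $k_0=329$ MeV, $v=0.1246$ and $x_*=2.205$.

Since $\nu\ge-\operatorname{Re}\Pi'/R$, the once-subtracted dispersion relation for $\Pi$ yields

$$\nu(E_0)\ \ge\ \frac1\pi\,{\rm P}\!\int_{-\infty}^{\infty}\frac{1-R(E)/R_0}{(E-E_0)^2}\,dE-\frac1{\pi R_0}\sum_b\frac{W_b}{(E_0-M_b)^2}.\tag{14}$$

Here $R_0=R(E_0)$, the continuum $R$ vanishes below threshold, and $W_b=9\pi\Gamma_{ee}^{\,b}/(2\alpha^2)$ is the area of a narrow state of mass $M_b$. Only upper bounds on $R/R_0$ and on the leptonic widths are needed. Our empirical inputs are the following.

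1. **The peak.** Between the thresholds, $R/R_0\le\gamma^2/[(E-E_0)^2+\gamma^2]$. BaBar describes its scans by a constant-width curve with $2\gamma=17.9\pm1.3$ MeV (statistical error) and $\chi^2/{\rm dof}=15.4/14$ [12]. The world-average width is $20.5\pm2.5$ MeV [11]. We use $2\gamma=23$ MeV as a conservative envelope, and 17.9 MeV for comparison. The curve serves only as a bound at real energies.

2. **Higher energies.** The peak height is $R_0=9B_{ee}/\alpha^2\approx2.6$ [12]. Above $E_*$ we allow $R\le0.4R_0\approx1$, which is generous compared with the radiatively corrected data [13].

3. **Bound states.** The Υ(1S), Υ(2S) and Υ(3S) have $\Gamma_{ee}=1.34$, 0.61 and 0.44 keV [11]. We also allow a Υ(1D) below 10.2 GeV and a Υ(2D) as high as 10495 MeV, each with up to 0.5 keV. This exceeds the Υ(3S) value and is far above quark-model expectations for D waves.

With $d_-=E_0-E_{\rm th}=20.5$ MeV and $d_+=E_*-E_0=24.7$ MeV, the first term of Eq. (14) is at least

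$$\frac1\pi\left[\frac{\arctan(d_-/\gamma)+\arctan(d_+/\gamma)}{\gamma}+\frac1{d_-}+\frac{0.6}{d_+}\right].$$

This equals $0.084\ {\rm MeV}^{-1}$ for $2\gamma=23$ MeV, and $0.108\ {\rm MeV}^{-1}$ for $2\gamma=17.9$ MeV.

In the second term, the three S states contribute $0.0004\ {\rm MeV}^{-1}$, the Υ(1D) at most $0.0001\ {\rm MeV}^{-1}$, and the Υ(2D) at most $0.0023\ {\rm MeV}^{-1}$. Rounding down, $\nu>0.080$ and $0.104\ {\rm MeV}^{-1}$, respectively, so that

$$\ell>1.96\ {\rm fm}\quad(2\gamma=23\ {\rm MeV}),\qquad \ell>2.55\ {\rm fm}\quad(2\gamma=17.9\ {\rm MeV}).\tag{15}$$

**Time delay.** With the conservative value, Eq. (5) shows that the phase shift rises at the peak whenever $a\le1.74$ fm. For $a=1.2$ fm, roughly the string-breaking distance [14], the delay exceeds 9 fm/$c$. A pure lead term has $S=1$ and $\tau=0$, so it cannot produce the peak at such ranges.

A Υ(2D) at 10495 MeV lowers the bound (14) by only $0.0045\ {\rm MeV}^{-1}$ per keV of leptonic width. To permit $\tau=0$ at $a=1$ fm, it would need $\Gamma_{ee}\approx8$ keV, six times that of the Υ(1S).

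**Pole.** We choose $s_0=0.05$. The elastic element $|S|^2$ may then drop as low as $1/400$ above the $B\bar B^*$ threshold. Equations (9), (10), (13) and (15) give Table 1.

*Table 1. For any range up to the listed $a$, there is a second-sheet pole $M-i\Gamma/2$ within the listed limits. The first row needs no assumption on absorption.*

| $\lambda$ | $x_+$ | $C_\lambda$ (fm) | $a$ (fm), $2\gamma=23$ MeV | $a$ (fm), $2\gamma=17.9$ MeV | $M$ (MeV) | $\Gamma$ (MeV) |
|---|---|---|---|---|---|---|
| 4.9 | 2.197 | 0 | 0.39 | 0.50 | 10569–10605 | < 36 |
| 3 | 3 | 0.0149 | 0.61 | 0.80 | 10568–10621 | < 56 |
| 2 | 4.562 | 0.0424 | 0.86 | 1.14 | 10568–10653 | < 95 |
| 1.6 | 6.596 | 0.0609 | 1.03 | 1.37 | 10566–10695 | < 146 |

Neither 10495 nor 10735 MeV lies in any of these regions. Under the stated conditions, the spectrum proposed in Refs. [1, 2] therefore lacks at least one pole.

**Beam-energy spread.** Input 1 concerns the unfolded line shape, but the time-delay bound also has a version that needs no unfolding. Result 1 implies

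$$R\tau+\frac{9a}4\sum_c\frac{R_c}{v_c}\ \ge\ -2\operatorname{Re}\Pi' .$$

This is linear in $\Pi$. It also holds above the $B\bar B^*$ threshold, and trivially below $E_{\rm th}$ away from the bound states. It can thus be folded with the beam profile, whose tails are negligible at the bound states and at the $B^*\bar B^*$ threshold. Equation (14), evaluated with the folded cross section, then bounds the mean of $\tau/2+9a/(8v)$ over the produced events.

For BaBar's constant-width curve and energy spread $\sigma_E=4.63$ MeV [12], the first term of Eq. (14) becomes

$$\frac{\int_0^\infty s\,e^{-\gamma s-\sigma_E^2s^2/2}\,ds}{\int_0^\infty e^{-\gamma s-\sigma_E^2s^2/2}\,ds}=0.082\ {\rm MeV}^{-1}.$$

The allowances in inputs 2 and 3 reduce this to about $0.07\ {\rm MeV}^{-1}$. So the required delay is not an artefact of unfolding the beam spread.

## 5. Other work on Υ resonances and conclusions

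The global $K$-matrix analysis of Hüsken, Mitchell and Swanson [15] finds a Υ(4S) pole in each of nine model variants. Its central mass ranges from 10578 to 10606 MeV, and its width from 19 to 43 MeV. Ceci et al. [16] recently obtained $10575-8.3\,i$ MeV from a pole-plus-background ansatz. All these central values fall inside the oval with $\lambda=3$. Salnikov, Bondar and Milstein [17] attribute the peak to a virtual level in a multichannel potential model. These studies determine parameters within a chosen amplitude. The present bounds are less precise, but hold for every amplitude of the given range.

Guo, Hanhart, Wang and Zhao [18] argued, using a loop model, that pronounced narrow near-threshold peaks require poles. Results 1 and 2 prove a quantitative statement of this kind for P waves, with an arbitrary source and arbitrary closed channels.

Several ingredients have precedents. Result 1 strengthens Wigner's bound [7] by a measurable term. Related ideas are the estimate of an antenna's stored energy from its impedance derivative [19] and Lavine's lower bound on sojourn times (see Ref. [20]). The pole representation (11) is classical [9], and the interlacing of bound and virtual states is known in potential scattering [21]. We are not aware of earlier statements of Eqs. (4) and (10).

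The conclusions have definite limits. They assume a strictly finite range, which Gaussian form factors and pion-exchange tails only approximate, and the numbers depend on the three inputs of Sec. 4. For $a$ beyond the values in Table 1 the oval grows quickly, and only the time-delay bound remains useful. The pole need not coincide with the visible maximum, nor be mainly $b\bar b$. A large meson-meson component, as discussed in Ref. [1], remains possible.

Within these limits, the Υ(10580) line shape requires a rising $B\bar B$ phase shift and a pole above the $B\bar B$ threshold. A threshold opening reinforced by a subthreshold Υ(2D) does not suffice.
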